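\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Indc}{\mathbf{1}}
\DeclareMathOperator{\Span}{span}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Ranks of Random Submatrices and a Short Solution\\ to the Problem of Ancheta--Massey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear encoder that compresses a Bernoulli source with parameter $p\le\frac12$ to bit error rate $D$ must have rate at least $h(p)(1-D/p)$, so it cannot improve on time-sharing. This was asked by Massey and recently proved by Wu. This note gives a shorter proof.

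We view the source as uniform on a random set of coordinates and count the columns of the encoding matrix that are not spanned by earlier columns in that set. The mean of this count bounds both the error of any decoder and the probability of any syndrome. No posterior distribution has to be computed, and the only tools are the inequalities of Jensen and Harris.
\end{abstract}

\section{Introduction}\label{sec:intro}

Linearity costs nothing in lossless compression. If $X\in\FF_2^n$ has iid $\Bern(p)$ coordinates, $0<p\le\frac12$, then $nh(p)+o(n)$ suitably chosen parity checks determine $X$ with high probability, where
\[
h(p)\triangleq-p\log_2p-(1-p)\log_2(1-p).
\]
The picture changes when a fraction $D\le p$ of the bits may be decoded wrongly. Unrestricted encoders then reach Shannon's rate $h(p)-h(D)$, and Ancheta \cite{Ancheta,Massey} showed that linear encoders fall short of it.

The obvious linear scheme is \emph{time-sharing}: compress a fraction $1-D/p$ of the coordinates losslessly and guess $0$ for the others. Its rate is
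\begin{equation}\label{eq:time-share}
h(p)\left(1-\frac Dp\right).
\end{equation}
Ancheta's bound matches \eqref{eq:time-share} at $p=\frac12$, and Massey \cite{Massey} asked whether \eqref{eq:time-share} is optimal for every $p$. Wu \cite{Wu} proved that it is.\footnote{The same bound is announced in an earlier abstract \cite{IBM}. We have seen only that abstract, which contains no proof.} His argument combines a change of measure with an estimate on the Bernoulli measure of a coset. Most of the work lies in the estimate, which takes four steps: Fourier inversion, a two-copy inequality for syndrome probabilities, a comparison of posterior marginals between cosets, and an induction on the block length.

In this note we keep the change of measure and replace those four steps by two short observations about a random set of columns. Sections~\ref{sec:problem} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:discussion} discusses related work and extensions.

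\section{Problem formulation and main results}\label{sec:problem}

Fix $0<p\le\frac12$. Write $|x|$ for the Hamming weight, and let $X$ have the law
\[
P(x)\triangleq p^{|x|}(1-p)^{n-|x|},\qquad x\in\FF_2^n.
\]
A linear encoder is a matrix $H\in\FF_2^{k\times n}$, and its output $HX$ is called the syndrome. The optimal bit error rate, attained by bitwise maximum a posteriori decoding, is
\[
D(H)\triangleq\min_{g:\FF_2^k\to\FF_2^n}\frac1n\,\Expect\,|X+g(HX)|.
\]
Throughout, $g$ is a minimizer, $\hat X\triangleq g(HX)$, and $D\triangleq D(H)$.

\begin{theorem}[{\cite[Theorem 1]{Wu}}]\label{thm:main}
For every $H\in\FF_2^{k\times n}$,
\[
\frac kn\ge h(p)\left(1-\frac{D(H)}p\right).
\]
\end{theorem}

\subsection{Mass of a coset}

The key lemma says that if the source can be decoded well, then no syndrome is too likely.

\begin{lemma}\label{lmm:mass}
Let $M\triangleq\max_s\Prob(HX=s)$. Then $M\le(1-p)^{n(1-D/p)}$.
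\end{lemma}

The theorem follows from it by one application of Jensen's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $s\in\FF_2^k$,
\begin{equation}\label{eq:shift}
\sum_{x:Hx=s}P(x+g(s))=\Prob\bigl(HX=s+Hg(s)\bigr)\le M.
\end{equation}
Summing over $s$, and using $\Expect|X|=np$ and $\Expect|X+\hat X|=nD$, we get
\[
2^kM\ \ge\ \Expect\left[\frac{P(X+\hat X)}{P(X)}\right]
=\Expect\left[\Bigl(\frac{1-p}p\Bigr)^{|X|-|X+\hat X|}\right]
\ \ge\ \Bigl(\frac{1-p}p\Bigr)^{n(p-D)}.
\]
Hence, by Lemma~\ref{lmm:mass},
\[
2^k\ge\left[\Bigl(\frac{1-p}p\Bigr)^{p}\frac1{1-p}\right]^{n(1-D/p)}=2^{\,nh(p)(1-D/p)}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lmm:mass}}\label{sec:proof}

Let $T\subseteq\{1,\dots,n\}$ contain each index independently with probability $2p$. Given $T$, draw $X$ uniformly from the vectors supported in $T$. Then $X\sim P$.

Let $v_1,\dots,v_n$ be the columns of $H$. Call an index $i$, whether or not it lies in $T$, \emph{fresh} if
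\[
v_i\notin\Span\{v_j:j\in T,\ j<i\},
\]
and \emph{stale} otherwise. This depends only on $T\cap\{1,\dots,i-1\}$. Define
\[
N\triangleq\#\{i:i\text{ is fresh}\},\qquad r\triangleq\#\{i\in T:i\text{ is fresh}\}.
\]
The columns counted by $r$ form a basis of $V_T\triangleq\Span\{v_j:j\in T\}$, so $r=\dim V_T$. Thus enlarging $T$ can only increase $r$, and it can only decrease $N$.

Given $T$, the syndrome $HX$ is uniform on $V_T$, a set of size $2^r$. This gives the first inequality in the chain
\begin{equation}\label{eq:chain}
M\le\Expect[2^{-r}]\le(1-p)^{\Expect N}\le(1-p)^{n(1-D/p)}.
\end{equation}
The last inequality is Lemma~\ref{lmm:stale} and the middle one is Lemma~\ref{lmm:rank}.

\subsection{Stale indices force errors}

\begin{lemma}\label{lmm:stale}
$nD\ge p\,(n-\Expect N)$.
\end{lemma}

\begin{proof}
Condition on a set $T$ for which $i$ is stale and $i\in T$. Then some $c\in\ker H$ is supported in $T$ and has $c_i=1$. The map $X\mapsto X+c$ preserves the conditional law of $X$, leaves $HX$ and hence $\hat X$ unchanged, and flips $X_i$. So $\hat X_i\ne X_i$ with conditional probability $\frac12$. Since being stale is independent of being in $T$,
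\[
\Prob(\hat X_i\ne X_i)\ge\tfrac12\cdot2p\cdot\Prob(i\text{ is stale}).
\]
Now sum over $i$.
\end{proof}

\subsection{Fresh indices force rank}

We use Harris's inequality \cite{Harris}: if $\phi$ and $\psi$ are nonincreasing functions of a random set whose elements are chosen independently, then $\Expect[\phi\psi]\ge\Expect[\phi]\,\Expect[\psi]$.\footnote{For completeness: when $n=1$, take an independent copy $T'$ and expand $\Expect[(\phi(T)-\phi(T'))(\psi(T)-\psi(T'))]\ge0$. For larger $n$, condition on whether $n\in T$ and use induction. Then apply the case $n=1$ to the two conditional means, which are again nonincreasing.}

\begin{lemma}\label{lmm:rank}
$\Expect[2^{-r}]\le(1-p)^{\Expect N}$.
\end{lemma}

\begin{proof}
Reveal $T$ one index at a time, in increasing order. In the product $2^{-r}(1-p)^{-N}$, a stale index contributes the factor $1$, and a fresh index $i$ contributes $2^{-\Indc\{i\in T\}}/(1-p)$. Whether $i$ is fresh is known before $i$ is revealed, and $\Expect[2^{-\Indc\{i\in T\}}]=(1-2p)+p=1-p$. So each factor has conditional mean $1$ given the past, and
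\begin{equation}\label{eq:identity}
\Expect\bigl[2^{-r}(1-p)^{-N}\bigr]=1.
\end{equation}
Both $2^{-r}$ and $(1-p)^{-N}$ are nonincreasing in $T$. By the inequalities of Harris and Jensen,
\[
1\ge\Expect[2^{-r}]\;\Expect\bigl[(1-p)^{-N}\bigr]\ge\Expect[2^{-r}]\,(1-p)^{-\Expect N}.\qedhere
\]
\end{proof}

This establishes \eqref{eq:chain}, and with it Lemma~\ref{lmm:mass} and Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

\subsection{Connections with the literature}

Several ingredients have precedents. What we believe to be new is the use of $N$ as the link between decoding error and coset mass, together with the derivation of Lemma~\ref{lmm:rank} from the identity \eqref{eq:identity}.

\begin{itemize}
\item The closest work is \cite{Wu}. Lemma~\ref{lmm:mass} is an averaged form of the key estimate in Section~3 of that paper. Our deduction of Theorem~\ref{thm:main} from it is Wu's change of measure, applied to all cosets at once. The difference lies in the proof of the estimate. Wu passes through the posterior on the zero coset, and relates the inequalities he needs to those of Sullivan, Cammarota--Russo and Griffiths--Kelly--Sherman. We pass through $T$, whose law is a product measure.

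\item The two-stage description of $X$ is the standard way to obtain the binary symmetric channel by degrading an erasure channel with parameter $2p$; see \cite{RU}. Lemma~\ref{lmm:stale} is the corresponding genie-aided bound. The formula $\Prob(HX=0)=\Expect[2^{-r}]$ is a form of Greene's identity \cite{Greene} and of the random-cluster representation \cite{FK}.

\item Samorodnitsky \cite{Sam1,Sam2} bounded the norms of a noisy function by those of its conditional expectations. The $\ell_\infty$ case of \cite[Theorem~1.1]{Sam2}, applied to the indicator of $\ker H$, gives $\log_2(1/M)\ge\Expect_\beta[r]$. Here the subscript means that $T$ has density $\beta\triangleq\log_2\frac1{1-p}$ instead of $2p$. Since $\beta\le2p$, we have $\Expect_\beta[r]=\beta\,\Expect_\beta[N]\ge\beta\,\Expect N$, so his result implies Lemma~\ref{lmm:rank}. This observation led us to the lemma, though the proof above does not use it.

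\item Chekuri, Vondr\'ak and Zenklusen \cite[Appendix~C]{CVZ} bound exponential moments of submodular functions by revealing increments one at a time and applying a correlation inequality. Here their method gives $\Expect[2^{-r}]\le\prod_i\bigl(1-p\,\Prob(i\text{ is fresh})\bigr)$. This is weaker than Lemma~\ref{lmm:rank} and does not yield the constant $h(p)$.
\end{itemize}

\subsection{Entropy formulations and larger fields}

The remarks below are not needed for Theorem~\ref{thm:main}. Write $S\triangleq HX$, and let $\Ent$ denote Shannon entropy in bits.

\paragraph{Entropy of the syndrome.}
Let $\pi$ be the law of $S$. Multiplying \eqref{eq:shift} by $\pi(s)$ before summing gives $M\ge\Expect[\pi(S)P(X+\hat X)/P(X)]$. By Jensen's inequality, $2^{\Ent(S)}M\ge(\frac{1-p}p)^{n(p-D)}$. So Theorem~\ref{thm:main} remains true with $\Ent(S)$ in place of $k$.

\paragraph{A single coset.}
Fix $s$ with $\pi(s)>0$ and put $e_s\triangleq\Expect[\,|X+g(s)|\mid S=s]$. Wu deduces his theorem from the pointwise bound \cite[Lemma~1]{Wu}
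\begin{equation}\label{eq:pointwise}
\Ent(X\mid S=s)\le\frac{h(p)}p\,e_s.
\end{equation}
Our argument also recovers this if Harris's inequality is replaced by the FKG inequality \cite{FKG}. The latter gives the same conclusion for any law $\nu$ on subsets with $\nu(U\cup W)\nu(U\cap W)\ge\nu(U)\nu(W)$ for all $U,W$.

We have $\Prob(S=s\mid T)=2^{-r}\Indc\{s\in V_T\}$, which does not depend on whether a given stale index lies in $T$. The proof of Lemma~\ref{lmm:stale} therefore works conditionally on $S=s$ and gives $e_s\ge p(n-\Expect[N\mid S=s])$. The law $\nu$ of $T$ given $S=0$ is a product measure reweighted by $2^{-r}$, so it satisfies the FKG condition by submodularity of rank. The law of $T$ given $S=s$ is $\nu$ conditioned on the increasing event $\{s\in V_T\}$. Hence $\Expect[N\mid S=s]\le\Expect[N\mid S=0]$. Also $M=\pi(0)$, and \eqref{eq:identity} reads $M\,\Expect[(1-p)^{-N}\mid S=0]=1$. Together with Jensen's inequality, these facts give
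\[
M\le(1-p)^{\Expect[N\mid S=0]}\le(1-p)^{n-e_s/p}.
\]
On the other hand, Jensen's inequality applied to \eqref{eq:shift}, under the law of $X$ given $S=s$, gives
\[
\log_2M\ge\Ent(X\mid S=s)+n\log_2(1-p)-e_s\log_2\tfrac{1-p}p.
\]
The last two displays imply \eqref{eq:pointwise}.

\paragraph{Larger fields.}
Let $X\in\FF_q^n$ have iid coordinates that equal $0$ with probability $1-p$ and are otherwise uniform on the nonzero elements, where $0<p\le1-1/q$. Give $T$ the density $pq/(q-1)$. A stale index in $T$ is then decoded wrongly with probability $1-1/q$, as one sees by adding a uniform multiple of $c$, and $\Expect[q^{-\Indc\{i\in T\}}]=1-p$. So \eqref{eq:chain} holds with $q^{-r}$ in place of $2^{-r}$, where $D$ is now the symbol error rate. Repeating the proof of Theorem~\ref{thm:main} with the error vector $X-\hat X$ and the ratio $(q-1)(1-p)/p$ shows that every $H\in\FF_q^{k\times n}$ satisfies
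\[
\frac kn\log_2q\ge\bigl(h(p)+p\log_2(q-1)\bigr)\left(1-\frac Dp\right).
\]
This is again the time-sharing bound.

\section*{Declaration of AI use}
This note, including its proofs, was produced by an AI system.

\end{document}
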